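\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hm}{\mathcal H^2}
\newcommand{\hl}{\mathcal H^1}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\md}{md}
\numberwithin{equation}{section}

\title[An elementary proof of Lipschitz-Volume rigidity]
{An elementary proof of Lipschitz-Volume rigidity for metric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Meier and Ntalampekos proved that an area-preserving $1$-Lipschitz map from a
metric surface onto a Riemannian surface is an isometry, and they described the
regularity of area-preserving Lipschitz maps onto non-smooth surfaces. We give a
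short proof of their full theorem that uses neither uniformization nor Sobolev
maps. It is based on counting the level arcs of a distance function that pass
through a given set.
\end{abstract}

\maketitle

\section{Introduction}

A $1$-Lipschitz map cannot increase Hausdorff measure. The Lipschitz-Volume
rigidity problem concerns the case of equality: must a $1$-Lipschitz surjection
that loses no volume preserve distances? For closed Riemannian manifolds it must;
see \cite[Appendix C]{BCG} and \cite[Section 9]{BI}. Meier and Ntalampekos showed
that in dimension two the metric on the domain can be arbitrary.

\begin{thm}[{\cite[Theorem 1.1]{MN}}]\label{thm:closed}
A $1$-Lipschitz map from a closed metric surface $X$ onto a closed Riemannian
surface $Y$ with $\hm(X)=\hm(Y)$ is an isometric homeomorphism.
\end{thm}

For orientable surfaces, Basso--Marti--Wenger \cite{BMW} found another approach,
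through integral currents; see also \cite{Mar} for higher dimensions. Both proofs
for surfaces depend on the uniformization theory of Rajala \cite{Raj} and
Ntalampekos--Romney \cite{NR}. In this paper we derive Theorem \ref{thm:closed},
and the more general main theorem of \cite{MN}, from classical measure theory and
plane topology.

\subsection{Area-preserving Lipschitz maps}

By a \emph{metric surface} we mean a metric space that is homeomorphic to a second
countable $2$-manifold without boundary and in which compact sets have finite
Hausdorff $2$-measure. Riemannian surfaces are connected and carry their length
metric. A map $f$ is \emph{area-preserving} if $\hm(f(A))=\hm(A)$ whenever $A$ is
measurable. We write $\ell$ for length and $\Mod$ for $2$-modulus, and ``a.e.\
curve'' means every curve outside a family of modulus zero. A homeomorphism is
\emph{$K$-quasiconformal} if it changes the modulus of each curve family by at
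most the factor $K$, in either direction.

A \emph{quadrilateral} $Q$ is a closed topological disk whose boundary is divided
into four consecutive closed arcs $\zeta_1,\dots,\zeta_4$. The curves in $Q$ from
$\zeta_1$ to $\zeta_3$ form the family $\Gamma(Q)$, and those from $\zeta_2$ to
$\zeta_4$ form $\Gamma^*(Q)$. A metric surface is \emph{reciprocal} if, for some
$\kappa>0$,
\begin{equation}\label{eq:reciprocal}
\Mod\Gamma(Q)\cdot\Mod\Gamma^*(Q)\le\kappa\quad\text{for all quadrilaterals }Q.
\end{equation}
It is \emph{upper Ahlfors $2$-regular} with constant $\Theta\geq1$ if all balls
satisfy $\hm(B(y,r))\le\Theta r^2$.

\begin{thm}\label{thm:main}
Let $f\colon X\to Y$ be an area-preserving and $L$-Lipschitz surjection between
metric surfaces, where $L\ge1$.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item\label{main:length} For a.e.\ curve $\gamma$ in $X$ we have
\begin{equation}\label{eq:bld}
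K^{-1}\ell(\gamma)\le\ell(f\circ\gamma)\le K\ell(\gamma),
\end{equation}
with $K=64L$. If $L=1$, this holds with $K=1$.
\item\label{main:qc} If $Y$ is reciprocal, then $f$ is a $K$-quasiconformal
homeomorphism satisfying \eqref{eq:bld} for a.e.\ curve, with $K=(64L)^2$. If
$L=1$, this holds with $K=1$.
\item\label{main:bld} If $Y$ is upper Ahlfors $2$-regular with constant $\Theta$,
then $f$ is a homeomorphism of bounded length distortion: \eqref{eq:bld} holds for
every curve, rectifiable or not, with $K=16L\Theta$.
\item\label{main:isometry} If $Y$ is Riemannian and $L=1$, then $f$ is an
isometric homeomorphism.
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.4]{MN} with explicit constants, except that there $X$ is
assumed to be reciprocal in \ref{main:length}. Theorem \ref{thm:closed} follows
from \ref{main:isometry}. Indeed, under its hypotheses every measurable set
$A\subset X$ satisfies
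\[
\hm(Y)\le\hm(f(A))+\hm(f(X\setminus A))\le\hm(A)+\hm(X\setminus A)=\hm(Y),
\]
so the map is area-preserving.

The closest later work is that of Meier--Rajala \cite{MR}, who were the first to
prove \ref{main:length} for arbitrary $X$. One of their two proofs avoids
uniformization and gives $K=10^4L$. It compares a lower bound for the area near a
curve, obtained from the coarea inequality, with the upper density of area in $Y$.
Their second proof gives $K=1$ for $L=1$, and it uses \cite{NR}.

We make the same comparison, but in a form that applies to arbitrary sets. A
quadrilateral $Q\subset X$ is crossed by arcs $C_t$ lying in the level sets of
$\dist(\cdot,\zeta_1)$. Let $\tau_Q(A)$ be the measure of the set of $t$ for which
$C_t$ meets $A$. A few lines lead to the inequality
\[
\tau_Q(A)\le 8L\Theta\,\hl(f(A))+\tau_Q(A\cap f^{-1}(Z)),
\]
where $Z\subset Y$ is the set where $\limsup_{r\to0}r^{-2}\hm(B(y,r))>\Theta$. If
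$A$ is an arc and $Q$ is a thin rectangle along it, the left side is comparable to
the distance between the endpoints of $A$. The length estimates behind all four
parts amount to the vanishing of the last term; see Table \ref{table}. In
particular, \ref{main:bld} and \ref{main:isometry} are obtained directly and
without modulus, whereas in \cite{MN} they are deduced from \ref{main:qc}.

\begin{table}[ht]
\small
\begin{tabular}{c||c|c}
Part & Curves & Why the last term vanishes\\ \hline\hline
\ref{main:length} & a.e.\ curve in $X$ & zero length in $f^{-1}(Z)$\\ \hline
\ref{main:qc} & preimage of a.e.\ curve in $Y$ & absolute continuity, from
\eqref{eq:reciprocal}\\ \hline
\ref{main:bld}, \ref{main:isometry} & every curve & $Z=\emptyset$
\end{tabular}
\medskip
\caption{The uses of the basic inequality.}\label{table}
\end{table}

For injectivity we keep the argument with Jordan curves from
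\cite[Section 3.2]{MN}. We observe that it needs only the coarea inequality for
Lipschitz functions, in place of the Sobolev coarea inequality proved there.

\subsection{Rectifiability along curves}

Call a subset of $X$ a \emph{patch} if it is a bi-Lipschitz image of a compact
subset of $\R^2$. The value $K=1$ in \ref{main:length} and \ref{main:qc} requires
one more fact, which is not used for anything else.

\begin{thm}\label{thm:patches}
Every metric surface contains a countable union $R$ of patches such that a.e.\
curve has zero length outside $R$.
\end{thm}

This was obtained from uniformization in \cite[Theorem 1.8 and Corollary 1.9]{MR}.
In Section \ref{sec:patches} we prove it directly, with the same level arcs.

\section{Preliminaries}

\subsection{Hausdorff measures}

Hausdorff measures are normalized to agree with Lebesgue measure in Euclidean
space. We denote Lebesgue outer measure by $|\cdot|$, the upper integral by
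$\int^*$, and the open $r$-neighborhood of a set $A$ by $N_r(A)$.

\begin{thm}[Coarea inequality; {\cite[2.10.25]{Fed}, \cite{EsH}}]\label{thm:coarea}
If $u$ is an $L$-Lipschitz real function on a metric space and $g\geq0$ is a Borel
function, then
\[
\int^*\int_{u^{-1}(t)}g\,d\hl\,dt\le\frac4\pi L\int g\,d\hm\le2L\int g\,d\hm.
\]
\end{thm}

\begin{thm}[{\cite[2.10.19(4),(5)]{Fed}}]\label{thm:density}
In a metric surface, $\limsup_{r\to0}r^{-2}\hm(B(x,r))\le\pi$ for a.e.\ $x$. If
$R$ is a Borel set, then $\lim_{r\to0}r^{-2}\hm(R\cap B(x,r))=0$ for a.e.\
$x\notin R$.
\end{thm}

The following comparison principle is standard.

\begin{lemma}\label{lem:compare}
Let $\nu$ be an outer measure on a metric space that is continuous along
increasing sequences of sets, and let $c>0$. If
$\limsup_{r\to0}\nu(B(x,r))/r\le c$ for all $x\in S$, then $\nu(S)\le c\,\hl(S)$.
\end{lemma}

\begin{proof}
Fix $c'>c$ and let $S_j$ consist of the $x\in S$ with $\nu(B(x,r))\le c'r$ for all
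$r<1/j$. A set $A$ that meets $S_j$ and has diameter less than $1/j$ satisfies
$\nu(A)\le c'\diam A$. Hence $\nu(S_j)\le c'\hl(S)$. Let $j\to\infty$ and
$c'\to c$.
\end{proof}

\subsection{Topological preliminaries}

Curves are defined on compact intervals, and $|\gamma|$ is the trace of $\gamma$.
An \emph{arc} is an injective curve defined on $[0,1]$, or its trace. Two distinct
points of $|\gamma|$ are always joined by an arc in $|\gamma|$. A \emph{chart} is
an open set homeomorphic to $\R^2$. We use the following classical facts; see
\cite{EiH} for \ref{T:length}, \cite[\S\S57, 61]{Kur} for \ref{T:component} and
\ref{T:jordan}, and \cite[Chapters 9, 10]{Moi} for \ref{T:schoenflies}.

\begin{enumerate}[label=(T\arabic*)]
\item\label{T:length} A continuum of finite $\hl$-measure is the trace of a
Lipschitz curve. In particular, it is locally connected.
\item\label{T:component} If a compact subset of the sphere or of a closed disk
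separates two points, then so does one of its components.
\item\label{T:jordan} If a locally connected continuum in the sphere separates two
points, then so does some Jordan curve contained in it.
\item\label{T:schoenflies} Every Jordan curve in $\R^2$ is mapped to a circle, and
every arc to a segment, by some homeomorphism of $\R^2$.
\end{enumerate}

We apply \ref{T:length}--\ref{T:jordan} to a point of a bounded open planar set
and the point at infinity, and obtain the next statement.

\begin{lemma}\label{lem:jordan}
Let $W$ be an open set with compact closure in a chart, and let $x\in W$. If
$\hl(\partial W)<\infty$, then $\partial W$ contains a Jordan curve that surrounds
$x$ in the chart.
\end{lemma}

\subsection{Curves and modulus}

We refer to \cite[Chapters 4, 5]{HKST} for the facts in this subsection. The speed
$\lim_{s'\to s}d(\gamma(s'),\gamma(s))/|s'-s|$ of a Lipschitz curve exists for
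a.e.\ $s$, and its integral is $\ell(\gamma)$. The \emph{length of $\gamma$ in} a
Borel set $A$ is $\int_\gamma\chi_A\,ds$. It is at least $\hl(|\gamma|\cap A)$,
with equality for arcs.

The modulus $\Mod\Gamma$ is the infimum of $\int\rho^2\,d\hm$ over the
\emph{admissible} functions, namely the Borel functions $\rho\ge0$ whose integral
along each rectifiable curve of $\Gamma$ is at least $1$. Almost every curve is
rectifiable, has zero length in a given Borel set of zero area, and gives a finite
integral to a given function in $L^2$. A property of a.e.\ curve holds for all
subcurves of a.e.\ curve.

Suppose that $h$ is an area-preserving homeomorphism and that
$\ell(h\circ\gamma)\le C\ell(\gamma)$ for a.e.\ curve. If $\rho$ is admissible for
$h(\Gamma)$, then $C\rho\circ h$ has integral at least $1$ along a.e.\ curve of
$\Gamma$. Therefore
\begin{equation}\label{eq:modulus}
\Mod\Gamma\le C^2\Mod h(\Gamma).
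\end{equation}

\subsection{Metric differentiability}

For a seminorm $p$ on $\R^2$ let $J(p)=\pi/|\{p\le1\}|$, which is zero unless $p$
is a norm.

\begin{thm}[Kirchheim {\cite[Theorems 2 and 7]{Kir}}]\label{thm:kirchheim}
Let $h$ be a Lipschitz map from a compact set $G\subset\R^2$ to a metric space.
For a.e.\ $z\in G$ there is a seminorm $\md h_z$ such that
\[
d(h(z'),h(z))=\md h_z(z'-z)+o(|z'-z|)\quad\text{as $z'\to z$ in $G$}.
\]
Moreover, $\int_GJ(\md h_z)\,dz=\int\#h^{-1}(x)\,d\hm(x)$.
\end{thm}

\section{Proof of main theorem}

In this section $f\colon X\to Y$ and $L$ are as in Theorem \ref{thm:main}. Since
$f$ is surjective, $\hm(f^{-1}(S))=\hm(S)$ for all Borel sets $S\subset Y$.

\subsection{Level arcs}\label{sec:arcs}

For a quadrilateral $Q\subset X$ we set
\[
v=\dist(\cdot,\zeta_1)\colon Q\to\R\quad\text{and}\quad
w(Q)=\dist(\zeta_1,\zeta_3).
\]
By the coarea inequality, the set $T$ of those $t\in(0,w(Q))$ for which
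$\hl(v^{-1}(t))<\infty$ has full measure. For $t\in T$, let $W_t$ be the component
of $\{v<t\}$ that contains $\zeta_1$. Its boundary relative to $Q$ lies in
$v^{-1}(t)$ and separates $\zeta_1$ from $\zeta_3$. By \ref{T:component}, so does
a component of this boundary, which must then meet $\zeta_2$ and $\zeta_4$. By
\ref{T:length}, the component contains a rectifiable arc $C_t$ from $\zeta_2$ to
$\zeta_4$ that meets $\partial Q$ only at its endpoints. We fix one such arc for
each $t\in T$.

If $s<t$, the connected set $\overline{W_s}$ contains $\zeta_1\cup C_s$ and misses
$C_t$. Thus the $C_t$ are disjoint cross-cuts of $Q$, arranged from $\zeta_1$ to
$\zeta_3$ in the order of $t$. For an arbitrary set $A\subset X$ we define
\[
\tau_Q(A)=|\{t\in T:C_t\cap A\ne\emptyset\}|.
\]
This is an outer measure. Like Lebesgue outer measure, it is continuous along
increasing sequences, so no measurable choice of $C_t$ is needed. Since $v$ is
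$1$-Lipschitz, we have $\tau_Q\le\hl$. A continuum $E\subset Q$ that joins
$\zeta_1$ and $\zeta_3$ meets every $C_t$, so $\tau_Q(E)=w(Q)$.

\begin{lemma}\label{lem:tube}
If $A\subset X$ and $0<r<\dist(\zeta_2,\zeta_4)/2$, then
$r\,\tau_Q(A)\le2\hm(N_r(A))$.
\end{lemma}

\begin{proof}
If $C_t$ contains a point $x\in A$, it also leaves $B(x,r)$, so
$\hl(C_t\cap N_r(A))\ge r$. Apply the coarea inequality to $v$.
\end{proof}

For $\rho\geq 0$ we have $\int_{f(C_t)}\rho\,d\hl\le L\int_{C_t}\rho\circ f\,d\hl$.
Hence the coarea inequality also gives, for all Borel sets $D\subset Y$ and Borel
functions $\rho\ge0$,
\begin{equation}\label{eq:image}
\int_T^*\int_{f(C_t)\cap D}\rho\,d\hl\,dt\le2L\int_D\rho\,d\hm
\le2L\,\hm(D)^{1/2}\|\rho\|_{L^2}.
\end{equation}

\begin{lemma}\label{lem:family}
There is a countable family $\mathcal Q$ of quadrilaterals in $X$ with the
following property. If a curve $\gamma$ lies in a chart and has endpoints
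$a\ne b$, then there are $Q\in\mathcal Q$ and an arc $\alpha\subset|\gamma|\cap Q$,
disjoint from $\zeta_2$, such that $d(a,b)\le2\tau_Q(\alpha)$.
\end{lemma}

\begin{proof}
We may assume that $\gamma\colon[0,1]\to X$ is an arc. Say that $Q$ \emph{fits}
$\gamma$ if
\begin{itemize}
\item $d(a,b)<2w(Q)$, the points $a,b$ lie outside $Q$, and
$\gamma(1/2)\in\inter Q$;
\item $\gamma([0,1/2])$ misses $\zeta_2\cup\zeta_3\cup\zeta_4$ and
$\gamma([1/2,1])$ misses $\zeta_1\cup\zeta_2\cup\zeta_4$.
\end{itemize}
In that case the component $\alpha$ of $|\gamma|\cap Q$ through $\gamma(1/2)$
joins $\zeta_1$ and $\zeta_3$, and is the required arc. By \ref{T:schoenflies}
there are coordinates in which $|\gamma|=[0,1]\times\{0\}$. Then
$[\varepsilon,1-\varepsilon]\times[-\varepsilon,\varepsilon]$ fits $\gamma$ for
small $\varepsilon$. The arcs that a given $Q$ fits form an open set in the
uniform metric. The space of arcs is separable, so countably many of these open
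sets have the same union as all of them.
\end{proof}

\subsection{Preservation of length}

For $\Theta\ge1$ consider the Borel set
\[
Z=Z_\Theta=\Big\{y\in Y:\limsup_{r\to0}r^{-2}\hm(B(y,r))>\Theta\Big\}.
\]
By Theorem \ref{thm:density}, $Z_4$ and $f^{-1}(Z_4)$ have zero area.

\begin{proposition}\label{prop:key}
For every quadrilateral $Q\subset X$ and every set $A\subset X$,
\begin{equation}\label{eq:key}
\tau_Q(A)\le8L\Theta\,\hl(f(A))+\tau_Q(A\cap f^{-1}(Z)).
\end{equation}
Consequently, $\ell(\gamma)\le16L\Theta\,\ell(f\circ\gamma)$ for every curve
$\gamma$ in $X$ such that
\begin{equation}\label{eq:condition}
\tau_Q(\alpha\cap f^{-1}(Z))=0\quad
\text{for all $Q\in\mathcal Q$ and all arcs $\alpha\subset|\gamma|\cap Q$.}
\end{equation}
\end{proposition}

\begin{proof}
Set $\nu(S)=\tau_Q(f^{-1}(S))$. The $(r/L)$-neighborhood of $f^{-1}(B(y,r))$ lies
in $f^{-1}(B(y,2r))$. For small $r$, Lemma \ref{lem:tube} therefore gives
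\[
\frac{\nu(B(y,r))}{r}\le\frac{2L\,\hm(B(y,2r))}{r^2}.
\]
If $y\notin Z$, the upper limit of the right side is at most $8L\Theta$. Lemma
\ref{lem:compare} with $S=f(A)\setminus Z$ yields \eqref{eq:key}.

Assume \eqref{eq:condition}, and let $\gamma'$ be a subcurve that lies in a chart
and has endpoints $a\ne b$. With $Q$ and $\alpha\subset|\gamma'|$ from Lemma
\ref{lem:family},
\[
d(a,b)\le2\tau_Q(\alpha)\le16L\Theta\,\hl(f(\alpha))
\le16L\Theta\,\ell(f\circ\gamma').
\]
Summing over fine partitions of $\gamma$ completes the proof.
\end{proof}

The sharp constant comes from a known consequence of the area formula; compare
\cite[Proposition 4.1]{CS} and \cite[Section 3.1]{MN}.

\begin{lemma}\label{lem:sharp}
Suppose that $L=1$ and that $R\subset X$ is a countable union of patches. There is
a Borel set $R_0$ of zero area such that $\ell(f\circ\gamma)=\ell(\gamma)$ for
every rectifiable curve $\gamma$ that has zero length outside $R\setminus R_0$.
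\end{lemma}

\begin{proof}
Let $h\colon G\to X$ be a bi-Lipschitz parametrization of one of the patches. At
a.e.\ density point $z$ of $G$, the seminorm $p_z=\md h_z$ is a norm and
$q_z=\md(f\circ h)_z$ satisfies $q_z\le p_z$. Thus $J(q_z)\le J(p_z)$. On the
other hand, by Theorem \ref{thm:kirchheim},
\[
\int_GJ(q_z)\,dz\ge\hm(f(h(G)))=\hm(h(G))=\int_GJ(p_z)\,dz.
\]
So for a.e.\ $z$ the nested unit balls of $p_z$ and $q_z$ have equal area, and
$p_z=q_z$. It follows that, for all $x\in h(G)$ outside a Borel set of zero area,
\begin{equation}\label{eq:ratio}
d(f(x'),f(x))/d(x',x)\to1\quad\text{as $x'\to x$ in $h(G)$}.
\end{equation}
Let $R_0$ be the union of these exceptional sets over all the patches.

Parametrize $\gamma$ by arclength. For a.e.\ $s$ we have $\gamma(s)\notin R_0$,
and $s$ is a non-isolated point of the preimage under $\gamma$ of one of the
patches. By \eqref{eq:ratio}, the speeds of $\gamma$ and $f\circ\gamma$ agree at
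each such $s$ where both exist.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} \ref{main:length}]
The upper bound holds because $f$ is $L$-Lipschitz. Take $\Theta=4$. Almost every
curve has zero length in $f^{-1}(Z)$, and then satisfies \eqref{eq:condition}
because $\tau_Q\le\hl$. Proposition \ref{prop:key} gives the lower bound. If
$L=1$, apply Lemma \ref{lem:sharp} to the set $R$ of Theorem \ref{thm:patches}.
\end{proof}

\subsection{Injectivity}

Let $M$ be the set of points of $X$ that share their image with another point. If
$A,A'\subset X$ are disjoint compact sets, then
\[
\hm(f(A)\cap f(A'))=\hm(A)+\hm(A')-\hm(A\cup A')=0.
\]
Since $M$ is a countable union of sets $f^{-1}(f(A)\cap f(A'))$ of this kind, it
is a Borel set of zero area.

\begin{lemma}\label{lem:disk}
Each $y\in Y$ is an interior point of arbitrarily small closed topological disks
$D$ such that $f^{-1}(\partial D)$ has locally finite $\hl$-measure and
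$\hl(M\cap f^{-1}(\partial D))=0$.
\end{lemma}

\begin{proof}
Apply the coarea inequality to $d(\cdot,y)$ and to $d(f(\cdot),y)$. For a.e.\
small $r$, the set $\partial B(y,r)$ has finite $\hl$-measure and its preimage has
the two stated properties. By Lemma \ref{lem:jordan}, $\partial B(y,r)$ contains a
Jordan curve that surrounds $y$ in a fixed chart. Let $D$ be the disk it bounds.
\end{proof}

In \cite{MN} the next lemma is derived from the fact that the non-constant curves
through a point of a reciprocal surface have zero modulus
\cite[Theorem 1.8]{NR}. We argue directly from \eqref{eq:reciprocal}.

\begin{lemma}\label{lem:light}
Suppose that $Z_\Theta=\emptyset$ for some $\Theta$, or that $Y$ is reciprocal.
Then $f$ is not constant on any non-degenerate continuum.
\end{lemma}

\begin{proof}
Suppose that $f(E)=\{y\}$ for such a continuum $E$. Passing to a subcontinuum, we
may assume that $E$ lies in a chart and projects onto a non-degenerate interval of
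the first coordinate axis. Let $Q$ be a tall rectangle over this interval, so that
$E$ joins $\zeta_1$ and $\zeta_3$ in $Q$. Then $\tau_Q(E)=w(Q)>0$. If
$Z=\emptyset$, this contradicts \eqref{eq:key}.

Now let $Y$ be reciprocal. Every $f(C_t)$ contains $y$. For a.e.\ $t$ we have
$\hl(C_t\cap M)=0$, by the coarea inequality, and so $f(C_t)\ne\{y\}$. Hence there
are $\delta>0$ and $T'\subset T$ with $m=|T'|>0$ such that
$f(C_t)\not\subset B(y,\delta)$ for $t\in T'$. Take $D\subset B(y,\delta)$ as in
Lemma \ref{lem:disk}. For $t\in T'$ choose an arc $\sigma_t\subset f(C_t)\cap D$
from $y$ to a point $e(t)\in\partial D$; it is rectifiable. For each arc
$I\subset\partial D$ we have
\[
\lambda(I):=|\{t\in T':e(t)\in I\}|\le\hl(Q\cap f^{-1}(I)).
\]
The right side defines a finite Borel measure on $\partial D$. It has no atoms,
because a fiber of $f$ is either a point or a subset of $M$. Since $\lambda$ is
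subadditive, $\lambda(I)$ depends continuously on the endpoints of $I$. We can
thus cut off three consecutive arcs with $\lambda=m/4$, and the remaining arc has
$\lambda\ge m/4$. These four arcs make $D$ a quadrilateral.

Let $\rho$ be admissible for $\Gamma(D)$ or for $\Gamma^*(D)$. Any two of the arcs
$\sigma_t$ can be concatenated at $y$. So for one of the two opposite sides in
question, all $\sigma_t$ ending on that side satisfy
$\int_{\sigma_t}\rho\,ds\ge1/2$. By \eqref{eq:image},
\[
m/8\le2L\,\hm(D)^{1/2}\|\rho\|_{L^2}.
\]
Therefore both $\Mod\Gamma(D)$ and $\Mod\Gamma^*(D)$ tend to infinity as $D$
shrinks to $y$. This contradicts \eqref{eq:reciprocal}.
\end{proof}

\begin{lemma}\label{lem:injective}
Under either assumption of Lemma \ref{lem:light}, $f$ is a homeomorphism.
\end{lemma}

\begin{proof}
By invariance of domain it suffices to prove injectivity. Suppose that
$f(x_1)=f(x_2)=y$ with $x_1\ne x_2$. By Lemma \ref{lem:light}, compact subsets of
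$f^{-1}(y)$ are totally disconnected, hence zero-dimensional. So $x_1,x_2$ have
disjoint open neighborhoods $U_1,U_2$, each with compact closure in a chart, whose
boundaries miss $f^{-1}(y)$. Take $D$ as in Lemma \ref{lem:disk} and disjoint from
$f(\partial U_1\cup\partial U_2)$. The boundary of $U_i\cap f^{-1}(\inter D)$ is a
compact subset of $U_i\cap f^{-1}(\partial D)$. By Lemma \ref{lem:jordan} it
contains a Jordan curve $J_i$, and $\hl(J_i\cap M)=0$ by the choice of $D$.

If $f(J_2)=\partial D$, then $J_1\subset M$, a contradiction. Otherwise $f|_{J_2}$
is a continuous map from a circle to an interval, and it takes each of its
non-extreme values at least twice. Then all but at most two points of $J_2$ lie in
$M$, again a contradiction.
\end{proof}

\subsection{Quasiconformality}

We use reciprocity to show that $\tau_Q$ is absolutely continuous along the
preimage of a.e.\ curve of $Y$. Adding up admissible functions of thin layers and
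taking a weak limit is a familiar device; compare \cite{Wil} and \cite{Raj}.

\begin{lemma}\label{lem:ac}
Suppose that $Y$ is reciprocal. For each quadrilateral $Q\subset X$ there is a
non-negative Borel function $\rho_Q\in L^2(Y)$ such that
\[
\tau_Q(\alpha)\le\int_{f(\alpha)}\rho_Q\,d\hl
\]
for every arc $\alpha\subset Q$ whose image is rectifiable.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:injective}, $f$ is a homeomorphism. For $s<t$ in $T$, let $P$ be
the image of the part of $Q$ between $C_s$ and $C_t$. It is a quadrilateral with
first side $f(C_s)$ and third side $f(C_t)$. The family $\Gamma^*(P)$ contains
$f(C_r)$ for all $r\in T\cap(s,t)$. Thus \eqref{eq:image} and
\eqref{eq:reciprocal} give
\[
\Mod\Gamma^*(P)\ge\frac{(t-s)^2}{4L^2\hm(P)}\quad\text{and}\quad
\Mod\Gamma(P)\le\frac{4\kappa L^2\hm(P)}{(t-s)^2}.
\]
Choose a function $g_P$, vanishing outside $P$, such that $g_P/(t-s)$ is
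admissible for $\Gamma(P)$ and $\int g_P^2\,d\hm\le5\kappa L^2\hm(P)$.

Let $T_1\subset T_2\subset\cdots$ be finite subsets of $T$ with dense union. Let
$\rho_n$ be the sum of the functions $g_P$ over all consecutive pairs of $T_n$.
The corresponding quadrilaterals overlap only in rectifiable arcs, so
$\int\rho_n^2\,d\hm\le5\kappa L^2\hm(Q)$. An arc $\alpha$ as in the statement that
meets $C_s$ and $C_t$ crosses every layer between them. Hence, if $s,t\in T_n$,
\begin{equation}\label{eq:layers}
|t-s|\le\int_{f(\alpha)}\rho_k\,d\hl\quad\text{for all }k\ge n.
\end{equation}
By weak compactness and Mazur's lemma there are convex combinations
$\widetilde\rho_n$ of $\{\rho_k:k\ge n\}$ with
$\sum_n\|\widetilde\rho_{n+1}-\widetilde\rho_n\|_{L^2}<\infty$. Then
$\rho_Q=\sup_n\widetilde\rho_n$ lies in $L^2(Y)$, and \eqref{eq:layers} holds with
$\rho_Q$ in place of $\rho_k$. The levels $t$ for which $\alpha$ meets $C_t$ form
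the intersection of $T$ with an interval. As $\bigcup_nT_n$ is dense, the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} \ref{main:qc}]
In view of Lemma \ref{lem:injective} and part \ref{main:length}, only
quasiconformality remains. Take $\Theta=4$. Almost every curve $\sigma$ in $Y$ is
rectifiable, has zero length in $Z$, and satisfies $\int_\sigma\rho_Q\,ds<\infty$
for all $Q$ in the countable family $\mathcal Q$. Fix such a curve and put
$\gamma=f^{-1}\circ\sigma$.

Let $Q\in\mathcal Q$ and let $\alpha\subset|\gamma|\cap Q$ be an arc. On the
rectifiable arc $f(\alpha)$, the function $\rho_Q$ is integrable and $Z$ is a null
set. So $f(\alpha)\cap Z$ can be covered by countably many subarcs over which the
integrals of $\rho_Q$ have arbitrarily small sum. By Lemma \ref{lem:ac}, $\gamma$
satisfies \eqref{eq:condition}. Proposition \ref{prop:key} now gives
$\ell(f^{-1}\circ\sigma)\le64L\,\ell(\sigma)$. Applying \eqref{eq:modulus} to $f$
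and to $f^{-1}$, we conclude that $f$ is $(64L)^2$-quasiconformal.

If $L=1$, then $f$ preserves the length of a.e.\ curve by \ref{main:length}. So
does $f^{-1}$, since $f$ preserves families of modulus zero. Thus
\eqref{eq:modulus} holds for both maps with $C=1$.
\end{proof}

\subsection{Bounded length distortion and isometry}

The two remaining parts do not depend on \ref{main:length}, \ref{main:qc}, or
Theorem \ref{thm:patches}.

\begin{proof}[Proof of Theorem \ref{thm:main} \ref{main:bld}]
Here $Z_\Theta=\emptyset$, so every curve satisfies \eqref{eq:condition}. Apply
Proposition \ref{prop:key} and Lemma \ref{lem:injective}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} \ref{main:isometry}]
Here $Z_4=\emptyset$. As in the previous proof, $f$ is a homeomorphism and
$f^{-1}$ increases lengths by at most the factor $64$. Since $Y$ is a length
space, $f$ is bi-Lipschitz. Hence Lemma \ref{lem:sharp} applies with $R=X$.

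Let $\sigma$ be a short geodesic from $y$ to $y'$, viewed as a segment in normal
coordinates. By Fubini's theorem, almost all small translates of $\sigma$ have
zero length in $f(R_0)$. Their preimages have zero length in $R_0$, so $f^{-1}$
preserves their lengths. Letting the translates tend to $\sigma$, we get
$d(f^{-1}(y),f^{-1}(y'))\le\ell(\sigma)$. Distances in $Y$ are infima of lengths
of broken geodesics. Thus $f^{-1}$ is $1$-Lipschitz, and $f$ is an isometry.
\end{proof}

\section{Rectifiability along curves}\label{sec:patches}

It remains to prove Theorem \ref{thm:patches}. Let $X$ be a metric surface and fix
a finite Borel measure with the same null sets as $\hm$. Among all countable
unions of patches choose one, $R$, of largest measure. Then every patch is
contained in $R$ up to a set of zero area.

We will show that in Lemma \ref{lem:tube} only the area of $R$ needs to be
counted. The principle that two independent families of curves force
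rectifiability is known in much greater generality \cite{DK,BW}. The case we need
has a direct proof, whose last step is Stepanov's argument for approximate
differentiability; compare \cite[3.1.4]{Fed}.

\begin{lemma}\label{lem:grid}
Let $Q\subset X$ be compact, let $u,v\colon Q\to\R$ be Lipschitz, and set
$F=(u,v)$. Let $E$ be the set of points that lie both in a non-degenerate
component of a level set of $u$ and in a non-degenerate component of a level set
of $v$. Then a.e.\ point of $F(E)$ belongs to $F(R\cap Q)$.
\end{lemma}

\begin{proof}
It suffices to fix $\delta>0$ and replace $E$ by the set where both components
have diameter at least $\delta$. This set is compact, because Hausdorff limits of
continua are continua.

We first discard the set $B$ of those $x\in E$ for which there are $x_k\in E$,
$k\geq1$, with
\[
v(x_k)=v(x)\quad\text{and}\quad k|u(x_k)-u(x)|<d(x_k,x)<1/k.
\]
For each $k$ the existence of $x_k$ defines a $\sigma$-compact set of points $x$.
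So $B$ is Borel, and $F(B)$ is analytic and hence measurable. For a.e.\ $t$ we
have $\hl(v^{-1}(t))<\infty$. Then $v^{-1}(t)$ has finitely many components of
diameter at least $\delta$, and by \ref{T:length} each is the trace of a Lipschitz
curve $\beta$. A Lipschitz function on an interval maps the set where its
derivative vanishes or does not exist to a null set. Hence, for a.e.\ $s$, each
$u\circ\beta$ has a non-zero derivative wherever it takes the value $s$.

For such $t$ and $s$ no point $x\in B$ has $F(x)=(s,t)$. Otherwise, along a
subsequence, $x_k=\beta(\theta_k)$ for a single $\beta$, with $\theta_k\to\theta$
and $\beta(\theta)=x$. Then $|u(x_k)-u(x)|=o(|\theta_k-\theta|)$, which forces
$(u\circ\beta)'(\theta)=0$. By Fubini's theorem $|F(B)|=0$. In the same way we
discard the set defined with $u$ and $v$ interchanged.

The rest of $E$ is a countable union of Borel sets $A$ of small diameter, for each
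of which there is a $k$ such that
\[
d(x,x')\le k|F(x)-F(x')|
\]
whenever $x,x'\in A$ have the same value of $u$ or the same value of $v$. In
particular, $F|_A$ is injective. Its inverse $h$ is defined on the measurable set
$G=F(A)$ and is $k$-Lipschitz on every horizontal and every vertical line. Write
$G^t=\{s:(s,t)\in G\}$ and
\[
G_j=\{(s,t)\in G:|[s-r,s+r]\setminus G^t|\le r/3\text{ for all }0<r\le1/j\}.
\]
These sets are measurable and cover almost all of $G$, by Lebesgue's density
theorem and Fubini's theorem.

Let $z=(s,t)$ and $z'=(s',t')$ be points of $G_j$ with $0<r=|z-z'|\le1/j$. The
intervals $[s-r,s+r]$ and $[s'-r,s'+r]$ overlap in length at least $r$, so their
intersection contains a point $s''\in G^t\cap G^{t'}$. Passing from $z$ to $z'$
through $(s'',t)$ and $(s'',t')$, we find that $d(h(z),h(z'))\le3kr$. Thus $h$ is
bi-Lipschitz on each compact subset of $G_j$ of diameter at most $1/j$. Countably
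many such subsets cover almost all of $G$. Their images under $h$ are patches, so
they lie in $R$ up to null sets, and $F$ maps null sets to null sets.
\end{proof}

\begin{lemma}\label{lem:tubeR}
Let $Q\subset X$ be a quadrilateral. If $A\subset Q$ is non-empty and
$0<r<\dist(A,\zeta_2)$, then $r\,\tau_Q(A)\le2\hm(R\cap N_r(A))$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:grid} to $u=\dist(\cdot,A)$ and $v=\dist(\cdot,\zeta_1)$.
Suppose that $C_t$ contains a point $x\in A$, and let $0<s<r$. Then $u^{-1}(s)$
separates $x$ in $Q$ from the endpoint of $C_t$ on $\zeta_2$. By
\ref{T:component}, so does one of its components. This component meets $C_t$, and
it is non-degenerate because no point separates a disk. Hence $(s,t)\in F(E)$.

The pairs $(s,t)$ just considered form a set of outer measure $r\,\tau_Q(A)$. By
Lemma \ref{lem:grid}, almost all of them lie in $F(R\cap Q\cap N_r(A))$. The claim
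follows since $F$ is $\sqrt2$-Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:patches}]
Let $X_0$ be the Borel set of points $x$ with $r^{-2}\hm(R\cap B(x,r))\to0$ as
$r\to0$. By Theorem \ref{thm:density}, $X\setminus(R\cup X_0)$ has zero area, so
a.e.\ curve has zero length in it. It suffices to show that every rectifiable
curve $\gamma$ has zero length in $X_0$.

Parametrize $\gamma$ by arclength. Consider a subcurve $\gamma|_{[s,s']}$ that
lies in a chart and has distinct endpoints, and take $Q$ and $\alpha$ for it from
Lemma \ref{lem:family}. Set $\nu(S)=\tau_Q(\alpha\cap S)$. For
$r<\dist(\alpha,\zeta_2)$, Lemma \ref{lem:tubeR} gives
\[
\frac{\nu(B(x,r))}{r}\le\frac{2\hm(R\cap B(x,2r))}{r^2},
\]
which tends to zero if $x\in X_0$. Since $\hl(\alpha)<\infty$, Lemma
\ref{lem:compare} with arbitrarily small $c$ shows that
$\tau_Q(\alpha\cap X_0)=0$. Therefore
\[
d(\gamma(s),\gamma(s'))\le2\tau_Q(\alpha)\le2\hl(\alpha\setminus X_0)
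\le2\int_s^{s'}\chi_{X\setminus X_0}(\gamma(\theta))\,d\theta.
\]
Dividing by $s'-s$ and letting $s'\to s$, we obtain
$1\le2\chi_{X\setminus X_0}(\gamma(s))$ for a.e.\ $s$. Thus $\gamma$ has zero
length in $X_0$.
\end{proof}

\end{document}
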